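\documentclass[leqno, letterpaper, 11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open problem}

\begin{document}

\begin{center}\Large
{\bf A short proof of the phase transition in competing\\ deterministic growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two colors spread over $\bZ^2$ from sparse random seeds: blue, of density $p$, along rows, and red, of density $q$, in all directions with range $\rho$. Gravner and Sivakoff proved that control of the plane passes from blue to red when $q$ is of order $p^{1+\rho/(\rho+1)}$. We give a short, self-contained proof that treats all ranges and speeds at once. Their blocking construction and its analysis are replaced by a union bound over the first of a fixed sequence of nested rectangles that red enters too early. The same bound proves their companion theorem, in which red spreads only along columns.
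\end{abstract}

\section{Introduction}\label{sec:intro}

The rigorous study of growing species that compete for space goes back to multitype threshold automata \cite{GG} and to two-type first passage percolation \cite{HP}. In those models all species grow in the full dimension of the lattice. At the other extreme is polluted bootstrap percolation \cite{GM}, where one species does not grow at all. Following work on two-dimensional growth with one-dimensional nucleation \cite{BGSW}, Gravner and Sivakoff \cite{GS} took up the intermediate case, in which one species grows along lines. When both do, in perpendicular directions, their model is a lattice relative of the rectangular Gilbert tessellation \cite{ET}. When the other species is two-dimensional, a growing segment may only delay it, much like the delaying barriers of geometric firefighting \cite{KKKLS}. The main result of \cite{GS} determines, up to a constant factor in the initial densities, when these delays add up to a victory for the one-dimensional species. Our purpose is to give a simpler proof of that result.

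The model is as follows. At time $0$, the sites of $\bZ^2$ are independently blue with probability $p$, red with probability $q$, and otherwise empty. We call the initially colored sites \textbf{seeds}. Fix finite sets $\cB\subset\bZ\times\{0\}$ and $\cR\subset\bZ^2$, and a real number $r>0$. Blue is updated at times $1,2,\ldots$, when an empty site $z$ turns blue if $z+\cB$ contains a blue site. Red is updated at times $r,2r,\ldots$, when an empty site $z$ turns red if $z+\cR$ contains a red site. A site claimed by both colors at once picks one by a fair coin, and a colored site never changes.

The main theorem is \cite[Theorem 1.3]{GS}. There, part (2) is stated for $\cB=\{-\tau,\ldots,\tau\}\times\{0\}$ and part (3) for $\cB=\{e_1\}$, in which case blue moves only to the left. The following form includes both.

\begin{theorem}\label{thm:main}
Let $\cR=\{z\in\bZ^2:\|z\|_1\le\rho\}$ for an integer $\rho\ge1$, let $e_1\in\cB$, and let $r>0$.

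\noindent (1) If $p+q>0$, then almost surely no site stays empty forever.

For the next two parts, let $q=ap^{1+\rho/(\rho+1)}$ with $a>0$ fixed.

\noindent (2) The quantity $\limsup_{p\to0}\P(0\text{ is eventually blue})$ is less than $1$, and goes to $0$ as $a\to\infty$.

\noindent (3) The quantity $\liminf_{p\to0}\P(0\text{ is eventually blue})$ is positive, and goes to $1$ as $a\to0$.
\end{theorem}

The method also gives \cite[Theorem 1.1]{GS}, in which both colors are one-dimensional.

\begin{theorem}\label{thm:1d}
Let $\cR=\{0\}\times\{-\rho,\ldots,\rho\}$ and $\cB=\{-\tau,\ldots,\tau\}\times\{0\}$ for integers $\rho,\tau\ge1$, and let $r>0$. Then conclusions (2) and (3) of Theorem~\ref{thm:main} hold with $q=ap^{1/\tau+\rho/(\rho+1)}$.
\end{theorem}

The first part of Theorem~\ref{thm:main} needs no preparation.

\begin{proof}[Proof of (1)]
Almost surely, every site has a seed somewhere to its right in the same row. Since $e_1\in\cB\cap\cR$, a site is colored at most $\max(1,r)$ time units after its right neighbor. Now use induction on the distance to the seed.
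\end{proof}

The difficulty lies in part (3). The proof in \cite{GS}, which is the only one we know of, uses a continuum comparison process to design a many-layered blue structure that holds back a cone of red. It then shows that different structures can be used together, bounds the gaps between successful structures by a recursion, estimates the random area not covered by the cones, and finishes by sprinkling.

We avoid these steps by looking backward from the first failure. We fix nested rectangles around a segment of the $x$-axis, each with a deadline, and consider the first one that red enters by its deadline. Blue has grown undisturbed in the previous rectangle, so this entry forces \emph{one} nearby box to be short of blue seeds. It also requires a red seed nearby. We multiply the two probabilities and sum over the boxes.

Several ingredients come from \cite{GS}: the reduction to protecting a segment of the axis, the use of layers that become geometrically wider and thinner and that red reaches at geometrically increasing times, and the use of $\rho$ consecutive seeded rows as a barrier. The upper bounds on the probability that the origin becomes blue are also their argument, which we write out for general parameters. We do not use any result of \cite{GS}, or of the other papers cited.

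Part (2) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:red} and part (3) in Section~\ref{sec:blue}. Section~\ref{sec:1d} adapts these proofs to Theorem~\ref{thm:1d}, and Section~\ref{sec:open} contains some closing remarks.

\paragraph{Conventions.} Intervals and rectangles stand for their sets of lattice points, and distances are in $\ell^1$. We let $\tau$ be the least integer with $\cB\subset[-\tau,\tau]\times\{0\}$. Positive constants $c$ and $C$ may change from one occurrence to the next, and depend only on $\rho$, $\tau$ and $r$. All estimates are for sufficiently small $p$, with every other parameter fixed. The basic length is
\begin{equation}\label{eq:N}
N=p^{-\rho/(\rho+1)},\qquad\text{which satisfies}\qquad N(pN)^\rho=1,\quad pN\to0,\quad N\le 1/p\le N^2.
\end{equation}
A rectangle is \textbf{closed} if it has $\rho$ consecutive rows that each contain a blue seed, and \textbf{open} otherwise. A \textbf{path} is a sequence of sites with steps in $\cR$; note that $\cR=-\cR$. The following three facts are immediate from the definition of the model.

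\begin{itemize}
\item[(F1)] Let $z$ be red at time $t$, and let $0\le u\le t$. Tracing back the origin of its color gives a path of red sites that starts at a site red at time $u$, ends at $z$, and has at most one step for each red update in $(u,t]$. In particular, $z$ is within distance $\rho t/r$ of a red seed. Similarly, a site that is blue at time $t$ is within distance $\tau t$ of a blue seed in its own row.
\item[(F2)] If the first site of an $m$-step path is red at time $t$, and no site of the path is blue at time $t+mr$, then the whole path is red at time $t+mr$.
\item[(F3)] Given the red seeds, the other sites are blue seeds independently, with probability $p/(1-q)\le2p$. Given the blue seeds, the other sites are red seeds independently, with probability $q/(1-p)\le2q$.
\end{itemize}

\section{Red wins}\label{sec:red}

We show that a red seed at height much less than $N$ is likely to reach the $x$-axis. Fix $\epsilon\in(0,1]$, put $n=\lfloor\epsilon N\rfloor$ and $L=\lfloor\epsilon/p\rfloor\ge n$, and for $x\in\bZ$ define the events
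\begin{align*}
G&=\{\text{no blue seed on the $x$-axis is within distance $(1+2\tau r)L$ of the origin}\},\\
H_x&=\{[x-\tau rn,x+\tau rn]\times[1,n]\text{ is open}\}.
\end{align*}
On $G$, no site of $[-L,L]\times\{0\}$ is blue at time $2rL$. By (F3), \eqref{eq:N} and a union bound,
\begin{equation}\label{eq:GH}
\P(G^c\mid\text{red seeds})\le C\epsilon,\qquad
\P(H_x^c\mid\text{red seeds})\le n(Cpn)^\rho\le C\epsilon.
\end{equation}
These bounds and the next lemma hold in the setting of either theorem.

\begin{lemma}\label{lem:descent}
Suppose that $|x|\le L$ and that $\{x\}\times[1,n]$ contains a red seed. On $G\cap H_x$, the site $(x,0)$ is red at time $rn$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be the seed. List, from top to bottom, the sites of $\{x\}\times[0,y]$ that are not blue at time $rn$. The list begins with $(x,y)$ and, by $G$, ends with $(x,0)$. By $H_x$ and (F1), it never skips $\rho$ consecutive sites. It is therefore a path with at most $n$ steps, and (F2) applies.
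\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:main}]
Since $qnL\to a\epsilon^2$, the probability that $[1,L]\times[1,n]$ contains a red seed converges to $1-e^{-a\epsilon^2}$. Condition on the red seeds and choose one in this rectangle, say in column $x$. On $G\cap H_x$, Lemma~\ref{lem:descent} makes $(x,0)$ red at time $rn$. Then (F2), applied along the axis, makes the origin red at time $rn+rx\le2rL$. By \eqref{eq:GH},
$$
\liminf_{p\to0}\P(0\text{ is eventually red})\ge(1-e^{-a\epsilon^2})(1-C\epsilon).
$$
The right side is positive for small $\epsilon$, and it approaches $1$ if we let $a\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Blue wins}\label{sec:blue}

Fix $s>0$, put $T=s/p$, and let $A$ be the event that $[0,T]\times\{0\}$ contains a blue seed. Then $\P(A)\ge1-e^{-s}$. On $A$, the origin becomes blue provided that no site of this segment is red at time $T$.

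\subsection{Nested rectangles}

Let $\lambda=1+r/(8\rho)$, and for $k\ge0$ define widths, heights and deadlines by
$$
w_k=\lambda^kN,\qquad h_k=\lambda^{-k/4}N,\qquad t_k=4w_k.
$$
The point of this choice is that blue can travel distance $4w_k$ by time $t_k$, while red can travel at most $w_k$ between times $t_k$ and $t_{k+1}$. Let $K$ be the least index with $t_K\ge T$. For $0\le k\le K$, set
$$
X_k=t_k+t_{k+1}+\cdots+t_K,\qquad Q_k=[-X_k,X_k]\times[-h_k,h_k].
$$
Thus $Q_0\supset Q_1\supset\cdots\supset Q_K\supset[0,T]\times\{0\}$. For small $p$ we have $t_0<T$, so $t_K<\lambda T$ and $X_0\le CT$.

Call $Q_k$ \textbf{clear} if none of its sites is red at time $t_k$. Our goal is to show that $Q_K$ is likely to be clear when $as$ is small. For $0\le k<K$ and $j\in\bZ$, define the \textbf{gate}
$$
\Gamma_{k,j}=[(j+2)w_k,(j+3)w_k]\times(h_{k+1},h_k],
$$
and let $O_{k,j}$ be the event that $\Gamma_{k,j}$ or its reflection in the $x$-axis is open. The next lemma, illustrated in Figure~\ref{fig:gate}, contains all the geometry we need.

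\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\fill[black!15] (6,1) rectangle (8,2.4);
\draw (-1,0)--(9.5,0);
\draw[dashed] (-1,1)--(9.5,1);
\draw[dashed] (-1,2.4)--(9.5,2.4);
\node[left] at (-1,1) {$h_{k+1}$};
\node[left] at (-1,2.4) {$h_k$};
\node[right] at (8,1.7) {$\Gamma_{k,j}$};
\draw[blue,line width=1.5] (0,1.6)--(7.5,1.6);
\draw[blue,line width=1.5] (0,1.85)--(6.6,1.85);
\fill[blue] (7.5,1.6) circle (2.5pt);
\fill[blue] (6.6,1.85) circle (2.5pt);
\draw[red,line width=1.2] (2.2,2.9)--(2.2,2.15)--(3.2,2.15);
\draw[red,line width=1.2,dotted] (3.2,2.15)--(3.2,0.6);
\fill[red] (2.2,2.9) circle (2.5pt);
\fill[red] (3.2,0.6) circle (2.5pt);
\node[right] at (3.25,0.6) {$(x,y)$};
\foreach \i in {0,2,4,6,8} \draw (\i,0)--(\i,0.12);
\node[below] at (0,0) {\small $(j-1)w_k$};
\node[below] at (2,0) {\small $jw_k$};
\node[below] at (4,0) {\small $(j+1)w_k$};
\node[below] at (6,0) {\small $(j+2)w_k$};
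\node[below] at (8,0) {\small $(j+3)w_k$};
\end{tikzpicture}
\end{center}
\caption{Lemma~\ref{lem:gate} for $\rho=2$, not to scale. If $Q_k$ is clear, a closed gate produces a blue wall by time $t_k$. The red path to $(x,y)$ cannot jump over the wall and is too short to go around it.}
\label{fig:gate}
\end{figure}

\begin{lemma}\label{lem:gate}
Let $k<K$. If $Q_k$ is clear and $(x,y)\in Q_{k+1}$ is red at time $t_{k+1}$, then $O_{k,j}$ occurs for $j=\lfloor x/w_k\rfloor$.
\end{lemma}

\begin{proof}
Write $w=w_k$. By (F1), a red path leads to $(x,y)$ from a site that is red at time $t_k$, and its total length is at most
$$
\rho\left(\frac{t_{k+1}-t_k}{r}+1\right)=\frac w2+\rho\le w.
$$
So the path stays in the columns $I=[(j-1)w,(j+2)w]$. Since $|x|\le X_{k+1}=X_k-4w$, we have $[(j-1)w,(j+3)w]\subset[-X_k,X_k]$. The path starts outside the clear rectangle $Q_k$, and hence above or below it. By symmetry, assume that it starts above.

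Suppose that $\Gamma_{k,j}$ is closed. Then each of $\rho$ consecutive rows, at heights in $(h_{k+1},h_k]$, has a blue seed in the gate. Up to time $t_k=4w$, blue spreads left from these seeds without meeting red in $Q_k$, so at that time the $\rho$ rows are blue in every column of $I$. The red path starts above these rows, ends below them, and changes height by at most $\rho$ in each step. It must therefore visit a blue site, which is a contradiction.
\end{proof}

The gates widen faster than they thin, so they are rarely open when $k$ is large.

\begin{lemma}\label{lem:open}
For all $k<K$ and $j\in\bZ$, we have $\P(O_{k,j}\mid A)=\P(O_{k,j})\le2\exp(-c\lambda^{k/4})$.
\end{lemma}

\begin{proof}
The equality holds because gates do not meet the $x$-axis. As $w_k\le T$, we have $\lambda^k\le s/(pN)\le sN$. Hence, for small $p$ and uniformly in $k$,
$$
u:=pN\lambda^{k/2}\le\sqrt{spN}\le1,\qquad\text{and}\qquad h_k\ge s^{-1/4}N^{3/4}\ \text{ is large}.
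$$
A row of the gate has at least $w_k/2\ge u/(2p)$ sites, so it contains a blue seed with probability at least $1-e^{-u/2}\ge u/4$. The gate has height $(1-\lambda^{-1/4})h_k$, so it contains at least $ch_k$ disjoint groups of $\rho$ consecutive rows. It is thus open with probability at most $\exp(-ch_ku^\rho)$. Finally, \eqref{eq:N} gives $h_ku^\rho=\lambda^{k(\rho/2-1/4)}\ge\lambda^{k/4}$.
\end{proof}

\subsection{Proof of part (3) of Theorem~\ref{thm:main}}

\begin{proof}
Suppose that $Q_K$ is not clear, and consider the first rectangle in the sequence that is not.

If it is $Q_0$, then by (F1) there is a red seed among the at most $CTN$ sites within distance $\rho t_0/r$ of $Q_0$.

If it is $Q_{k+1}$, choose $(x,y)\in Q_{k+1}$ that is red at time $t_{k+1}$, and let $j=\lfloor x/w_k\rfloor$. Then $|j|\le CT/w_k$, and $O_{k,j}$ occurs by Lemma~\ref{lem:gate}. Moreover, by (F1), there is a red seed within distance $w_k+h_{k+1}+\rho t_{k+1}/r\le Cw_k$ of the point $(jw_k,0)$. For fixed $k$ and $j$, the conditional probability of such a seed, given all blue seeds, is at most $Cqw_k^2$ by (F3).

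The events $A$ and $O_{k,j}$ are determined by the blue seeds. So Lemma~\ref{lem:open} and a union bound over $k$ and $j$ give
\begin{align*}
\P(Q_K\text{ is not clear}\mid A)
&\le CqTN+C\sum_{k=0}^{K-1}\frac{T}{w_k}\cdot qw_k^2\cdot e^{-c\lambda^{k/4}}\\
&\le CqTN\Big(1+\sum_{k=0}^\infty\lambda^ke^{-c\lambda^{k/4}}\Big)\le Cas,
\end{align*}
because the series converges and $qTN=as$. If $A$ occurs and $Q_K$ is clear, then the origin becomes blue. Therefore, for every $s>0$,
\begin{equation}\label{eq:lower}
\liminf_{p\to0}\P(0\text{ is eventually blue})\ge(1-e^{-s})(1-Cas),
\end{equation}
where $C$ depends on neither $a$ nor $s$. The right side is positive for $s=1/(2Ca)$. For $s=a^{-1/2}$, it goes to $1$ as $a\to0$.
\end{proof}

\section{One-dimensional growth for red}\label{sec:1d}

The proof of Theorem~\ref{thm:main} is now complete. In this section we assume the setting of Theorem~\ref{thm:1d}, so that $(qN)^\tau=a^\tau p$. Red stays in its column, and it takes $\tau$ adjacent red sites to stop blue. We keep the rectangles and gates of Section~\ref{sec:blue}. Lemma~\ref{lem:open} concerns only blue seeds and remains valid, but we need a weaker notion than that of a clear rectangle.

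Say that a column is \textbf{$k$-invaded} if it contains a site of $Q_k$ that is red at time $t_k$. Let $\cJ$ consist of all sets of $\tau$ consecutive integers in $[-X_0,X_0]$, together with the set $\{0\}$, which is included to keep the origin itself from turning red. Call $Q_k$ \textbf{passable} if every $J\in\cJ$ contains a column that is not $k$-invaded.

\begin{lemma}\label{lem:passable}
Suppose that $Q_k$ is passable.

\noindent (i) If $z\in Q_k$ is not red at time $t_k$, and its row has a blue seed in $Q_k$ within distance $t_k$ of $z$, then $z$ is blue at time $t_k$.

\noindent (ii) If $k<K$ and column $x$ is $(k+1)$-invaded but not $k$-invaded, then $O_{k,j}$ occurs for $j=\lfloor x/w_k\rfloor$.
\end{lemma}

\begin{proof}
For (i), list the sites of the row, from the seed to $z$, that are not red at time $t_k$. Successive sites on the list are at distance at most $\tau$. So blue advances along the list by at least one site per update, and reaches $z$ by time $t_k$.

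For (ii), a red path in column $x$ leads from a seed into $Q_{k+1}$. The seed is outside $Q_k$, say above it. The gate $\Gamma_{k,j}$ lies in $Q_k$, and all its sites are within distance $3w_k$ of column $x$. If it were closed, then by (i) column $x$ would contain $\rho$ consecutive blue sites at heights in $(h_{k+1},h_k]$. The path could not get past them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
We begin with (3). If $A$ occurs and $Q_K$ is passable, then the origin becomes blue by Lemma~\ref{lem:passable}(i). Let $S_{k,J}$ be the event that each column of $J$ has a red seed within distance $h_k+\rho t_{k+1}/r\le Cw_k$ of the $x$-axis. Given the blue seeds, its probability is at most $(Cqw_k)^{|J|}\le C\lambda^{k\tau}(qN)^{|J|}$.

If $Q_0$ is not passable, then $S_{0,J}$ occurs for some $J\in\cJ$, by (F1). If $Q_k$ is passable and $Q_{k+1}$ is not, then all columns of some $J\in\cJ$ are $(k+1)$-invaded, so $S_{k,J}$ occurs. At least one $x\in J$ is not $k$-invaded, so $O_{k,\lfloor x/w_k\rfloor}$ occurs as well, by Lemma~\ref{lem:passable}(ii). A union bound over $J$, $k$ and $x$ gives
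\begin{align*}
\P(Q_K\text{ is not passable}\mid A)
&\le C\sum_{J\in\cJ}(qN)^{|J|}\Big(1+\sum_{k=0}^\infty\lambda^{k\tau}e^{-c\lambda^{k/4}}\Big)\\
&\le C\big(T(qN)^\tau+qN\big)=C\big(a^\tau s+ap^{1/\tau}\big).
\end{align*}
Hence \eqref{eq:lower} holds with $a^\tau$ in place of $a$, which proves (3).

For (2), we use the notation of Section~\ref{sec:red}. Choose $\lfloor L/\tau\rfloor$ disjoint blocks of $\tau$ consecutive columns in each of $[1,L]$ and $[-L,-1]$. Call a block \textbf{full} if each of its columns has a red seed at a height in $[1,n]$. The blocks are full independently, with probability $(1-(1-q)^n)^\tau\sim(a\epsilon)^\tau p$.

Condition on the red seeds, suppose that there is a full block on each side of the origin, and choose one on each side. By \eqref{eq:GH}, with conditional probability at least $1-C\epsilon$, the event $G$ occurs and so does $H_x$ for each of the $2\tau$ chosen columns. Lemma~\ref{lem:descent} then produces $\tau$ consecutive red sites on the axis on each side of the origin. There is no blue seed between these two barriers, and blue cannot jump over either one. Therefore
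$$
\liminf_{p\to0}\P(0\text{ is never blue})\ge\big(1-e^{-a^\tau\epsilon^{\tau+1}/\tau}\big)^2(1-C\epsilon).
$$
This is positive for small $\epsilon$, and it approaches $1$ if we let $a\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Extensions and open problems}\label{sec:open}

The coin flips played no role above, so both theorems hold for any rule that awards a contested site to one of the two colors.

The bound \eqref{eq:lower} also gives rates in part (3) of Theorem~\ref{thm:main}. Taking $s=\log(1/a)$ shows that the $\liminf$ is at least $1-Ca\log(1/a)$ for $a\le1/2$. Taking $s$ to be a small multiple of $1/a$ shows that it is at least $c/a$ for $a\ge1$. A union bound loses constant factors, however, and so our argument does not settle the following question of Gravner and Sivakoff.

\begin{openproblem}[{\cite[Open problem 5.1]{GS}}]
In Theorems~\ref{thm:main} and~\ref{thm:1d}, with $a$ fixed, does $\P(0\text{ is eventually blue})$ converge as $p\to0$?
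\end{openproblem}

\begin{thebibliography}{KKKLS}

\bibitem[BGSW]{BGSW} D.~Blanquicett, J.~Gravner, D.~Sivakoff, L.~Wilson, \emph{Two-dimensional supercritical growth dynamics with one-dimensional nucleation}, arXiv:2305.04378.

\bibitem[ET]{ET} E.~Ewers, T.~Turova, \emph{Rectangular Gilbert tessellation}, arXiv:2412.04212.

\bibitem[GG]{GG} J.~Gravner, D.~Griffeath, \emph{Multitype threshold growth: convergence to Poisson--Voronoi tessellations}, Ann. Appl. Probab. 7 (1997), 615--647.

\bibitem[GM]{GM} J.~Gravner, E.~McDonald, \emph{Bootstrap percolation in a polluted environment}, J. Stat. Phys. 87 (1997), 915--927.

\bibitem[GS]{GS} J.~Gravner, D.~Sivakoff, \emph{Competing deterministic growth models in two dimensions}, arXiv:2405.14723. Statement numbers refer to the arXiv version.

\bibitem[HP]{HP} O.~H\"aggstr\"om, R.~Pemantle, \emph{First passage percolation and a model for competing spatial growth}, J. Appl. Probab. 35 (1998), 683--692.

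\bibitem[KKKLS]{KKKLS} S.-S.~Kim, R.~Klein, D.~K\"ubel, E.~Langetepe, B.~Schwarzwald, \emph{Geometric firefighting in the half-plane}, Algorithms and Data Structures (WADS 2019), arXiv:1905.02067.

\end{thebibliography}

\end{document}
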